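\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mc}{\mathcal}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\ov}{\operatorname{ov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\QMA}{\mathsf{QMA}}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\BIT}{\mathrm{BIT}}

\begin{document}
\title{Quantum graphs from circuits: independent sets, unentangled proofs and sending one bit}
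\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum channel can send a classical bit without error exactly when its quantum graph has an independent set of size two. We study the two standard approximate forms of this condition, for channels presented by circuits. For constants $0<a<b<1$, deciding whether the least Hilbert--Schmidt overlap of two outputs is at most $a$ or at least $b$ is $\QMA(2)$-complete when $2\sqrt b<1+\sqrt a$, and $\QMA$-complete when $2\sqrt b>1+\sqrt a$. This answers a question of Culf and Mehta, and shows that in the zero-error limit there is a sharp threshold at $b=1/4$. For the trace distance we obtain a larger class: it is $\NEXP$-complete to decide whether a circuit can send one bit with exponentially small error, or only with success probability at most $3/4+\epsilon$, even if the circuit has classical output. Both hardness results use one family of channels, built from a truncated shift on Fock space.
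\end{abstract}

\section{Introduction}

The \emph{quantum} (or \emph{non-commutative}) \emph{graph} of a quantum channel is an operator system which records which inputs can be confused by the receiver, \cite{dsw}. Its independent sets are the zero-error codes. The complexity of finding such codes was first considered by Beigi and Shor, \cite{bs}, who obtained a $\QMA$-complete problem by restricting to entanglement-breaking channels. Arbitrary channels, presented by circuits, were taken up by Culf and Mehta, \cite{cm}. They proved that finding two outputs of \emph{large} overlap, the clique problem, is complete for $\QMA(2)$, the class of problems with two unentangled quantum proofs. The independent set problem, that of finding two outputs of \emph{small} overlap, they placed between $\QMA$ and $\QMA(2)$. They left its complexity open, \cite[Section~1.5]{cm}, and gave some evidence that it might be the easier of the two. Classical-quantum channels were subsequently treated in \cite{hmv}.

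A parallel line of work compares outputs in trace distance, which directly governs the probability of correct decoding. For channels given by matrices, Delsol, Fawzi, Kochanowski and Ramachandran, \cite{dfkr}, show that it is $\NP$-hard to decide whether a bit can be sent perfectly, with a gap which is inverse polynomial in the dimension. They also show that the best trace distance is $\NP$-hard to approximate to within any factor smaller than $\sqrt2$. For circuits, the lower bound which they record is the $\QMA$-hardness coming from \cite{bs,cm}.

In this paper we show that the independent set problem is $\QMA(2)$-complete, find the curve of parameters across which it drops to $\QMA$, and show that the trace distance problem is $\NEXP$-complete. The two quantities involved, for a channel $\Phi$, are as follows.
\begin{itemize}
\item The least overlap $\ov(\Phi)=\min\Tr(\Phi(\rho)\Phi(\sigma))$. Distinguishing $\ov(\Phi)\leq a$ from $\ov(\Phi)\geq b$ is $\QMA(2)$-complete if $2\sqrt b<1+\sqrt a$, and $\QMA$-complete if $2\sqrt b>1+\sqrt a$; see Theorem~\ref{thm:overlap}, and Corollary~\ref{corr:cm} for the formulation of \cite{cm}.
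\item The contraction coefficient $\eta(\Phi)=\max\frac12\|\Phi(\rho)-\Phi(\sigma)\|_1$. Distinguishing $\eta(\Phi)$ exponentially close to $1$ from $\eta(\Phi)\leq\frac12+\epsilon$ is $\NEXP$-complete; see Theorem~\ref{thm:trace}.
\end{itemize}

The difficulty in both hardness proofs is that outputs can be far apart for uninteresting reasons. Highly mixed states have small overlap, which is the obstruction identified in \cite{cm}, and sparse input vectors with disjoint supports tend to give outputs at trace distance one. In Section~\ref{sec:shift} we construct channels for which \emph{every} output has a fixed weight, say about one half, on a vector $\Omega$. Two outputs can then be orthogonal only through interference, as $\Omega+u$ and $\Omega-u$ are. Interference requires that the channel emit the vector $u$ while leaving its environment unchanged, and this is made possible by the approximate eigenvectors of a shift.

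In Section~\ref{sec:overlap} we take $u$ to be a pair of unentangled proofs. We then give a $\QMA$ verifier which shows that the parameters so obtained cannot be improved, unless $\QMA=\QMA(2)$. In Section~\ref{sec:trace} we instead encode an exponentially long classical proof in the signs of $u$, and measure the output. As a by-product, distinguishing two circuits without an entangled ancilla is $\NEXP$-complete, Corollary~\ref{corr:distinguish}.

Some ranges of parameters are not covered. We do not treat points on the curve $2\sqrt b=1+\sqrt a$, our errors are exponentially small rather than zero, and we do not know the complexity of distinguishing $\eta(\Phi)$ close to $1$ from $\eta(\Phi)$ close to $0$.

\subsection{Notational conventions}

Hilbert spaces are finite-dimensional, with inner product $(\cdot|\cdot)$ linear in the second variable. For $t\in H$ we write $t^*$ for the functional $h\mapsto(t|h)$. Thus $tt^*$ is a positive operator of rank at most one, and $t^*\otimes1:H\otimes K\to K$ contracts the first tensor factor against $t$. The standard basis of $\mathbb C^n$ is $\delta_0,\dots,\delta_{n-1}$. The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. A \emph{state} is a density operator, and a \emph{channel} is a completely positive, trace-preserving map. The symmetric tensors in $H^{\otimes n}$ are denoted by $\sym^n(H)$. Complexity classes consist of promise problems, and reductions are deterministic, polynomial-time and many-one.

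\section{Independent sets}\label{sec:defs}

If $\Phi$ has Kraus operators $(A_i)$, then its quantum graph is $S=\lin\{A_i^*A_j\}$. Unit vectors $\xi,\zeta$ form an \emph{independent set} when $(\xi|x\zeta)=0$ for all $x\in S$. As
\[ \Tr\big(\Phi(\xi\xi^*)\Phi(\zeta\zeta^*)\big)=\sum_{i,j}|(\xi|A_i^*A_j\zeta)|^2, \]
this says that the two outputs have orthogonal supports.

\begin{definition}
With $\rho,\sigma$ ranging over the input states of $\Phi$, set
\[ \ov(\Phi)=\min_{\rho,\sigma}\Tr\big(\Phi(\rho)\Phi(\sigma)\big),\qquad
\eta(\Phi)=\max_{\rho,\sigma}\tfrac12\|\Phi(\rho)-\Phi(\sigma)\|_1. \]
\end{definition}

So an independent set of size two exists if and only if $\ov(\Phi)=0$, if and only if $\eta(\Phi)=1$. The best probability of sending a uniformly random bit correctly, with one use of $\Phi$, is $\frac12(1+\eta(\Phi))$, see \cite{dfkr}. In the classical situation, $\ov$ is the least collision probability of two rows of a stochastic matrix, and $\eta$ is the greatest total variation distance between two rows. For a classical circuit, both can be computed in polynomial space.

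A \emph{circuit} is made from Clifford and $T$ gates, qubits prepared in the state $\delta_0$, and partial traces. It is a \emph{measurement} if all of its outputs are diagonal in the standard basis.

\begin{definition}
Fix constants $0<a<b<1$ and $0<s<c<1$. An instance of either of the following problems is a circuit for a channel $\Phi$.
\begin{enumerate}
\item In $\IS(a,b)$, the yes instances have $\ov(\Phi)\leq a$ and the no instances have $\ov(\Phi)\geq b$.
\item In $\BIT(c,s)$, the yes instances have $\eta(\Phi)\geq c$ and the no instances have $\eta(\Phi)\leq s$.
\end{enumerate}
\end{definition}

If every output is moved by at most $\epsilon$ in trace norm, then $\ov$ and $\eta$ change by at most $2\epsilon$. By the Solovay--Kitaev theorem, \cite{ksv}, we may therefore use any fixed gates with algebraic entries, at the cost of an exponentially small error. All our reductions leave room for this, and we do not mention it again.

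For both $\QMA$ and $\QMA(2)$, any constant gap between completeness and soundness can be amplified. For $\QMA$ see \cite{ksv}. For $\QMA(2)$ this is due to Harrow and Montanaro, and we use it in the following form. The \emph{acceptance operator} of a verifier is the operator $0\leq M_0\leq1$ such that a proof $\rho$ is accepted with probability $\Tr(M_0\rho)$.

\begin{theorem}[{\cite{hm}}]\label{thm:hm}
Let $q$ be a polynomial. Every problem in $\QMA(2)$ has a polynomial-time verifier whose acceptance operator $M_0\in\mc B(H_1\otimes H_2)$, on an instance $w$, has the following property. The maximum of $(u_1\otimes u_2|M_0(u_1\otimes u_2))$ over unit vectors $u_1,u_2$ is at least $1-2^{-q(|w|)}$ if $w$ is a yes instance, and at most $2^{-q(|w|)}$ if $w$ is a no instance.
\end{theorem}

\begin{remark}\label{rem:orthogonal}
In \cite{cm} the two inputs are required to be orthogonal. Write $\ov_\perp(\Phi)$ for the resulting minimum. Clearly $\ov_\perp(\Phi)\geq\ov(\Phi)$, with equality if $\Phi$ discards one of its input qubits. Our hardness result applies to both quantities. Our containment in $\QMA$ is for $\ov$, and so it applies to $\ov_\perp$ for channels which discard a qubit; the containment in $\QMA$ proved in \cite{cm} makes the same assumption.
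\end{remark}

\section{Channels from shift operators}\label{sec:shift}

Let $H$ be the space of some number of qubits, with all-zero basis vector $o$. Let $N\geq1$ and let $M\in\mc B(H^{\otimes N})$ be a contraction. We say that a unitary circuit $U$, acting on $H^{\otimes N}$ and some ancillas, \emph{implements} $M$ if $M$ is the compression of $U$ to the subspace where the ancillas are all zero. We think of $M$ as a test applied to $N$ copies of a vector, and set
\[ \kappa(t)=\|(t^*\otimes1)M\|\qquad(t\in H). \]

Let $T$ be a power of two, and set $E=\mathbb C^T\otimes H^{\otimes(N+T-1)}$. We call the first factor the counter. Define a partial isometry $W:E\to H\otimes E$ by
\[ W(\delta_0\otimes h\otimes\zeta)=0,\qquad
W(\delta_j\otimes h\otimes\zeta)=h\otimes(\delta_{j-1}\otimes\zeta\otimes o)\quad(j\geq1), \]
for $h\in H$ and $\zeta\in H^{\otimes(N+T-2)}$. Finally let $V=W(1\otimes M\otimes1)$, where $M$ acts on the first $N$ copies of $H$. Thus $V$ is a contraction which applies the test and then emits one copy of $H$.

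\begin{lemma}\label{lem:shift}
We have $\|(t^*\otimes1)V\|\leq\kappa(t)$ for each $t\in H$. For each unit vector $u\in H$ and each $0<\lambda<1$, there is a unit vector $\psi\in E$ with
\[ \|V\psi-\lambda u\otimes\psi\|\leq\|Mu^{\otimes N}-u^{\otimes N}\|+\lambda^T. \]
\end{lemma}
\begin{proof}
The operator $(t^*\otimes1)V$ is $1\otimes(t^*\otimes1)M\otimes1$ followed by the contraction which lowers the counter and appends $o$. This gives the first claim.

For $0\leq j<T$ let $\psi_j=\delta_j\otimes u^{\otimes(N+j)}\otimes o^{\otimes(T-1-j)}$. These vectors are orthonormal, with $W\psi_0=0$ and $W\psi_j=u\otimes\psi_{j-1}$ for $j\geq1$. Set $\psi=C\sum_j\lambda^j\psi_j$, where $0<C\leq1$ normalises. Then
\[ W\psi=\lambda u\otimes\psi-C\lambda^Tu\otimes\psi_{T-1}. \]
In every $\psi_j$ the first $N$ copies of $H$ hold $u^{\otimes N}$, so $\|(1\otimes M\otimes1)\psi-\psi\|=\|Mu^{\otimes N}-u^{\otimes N}\|$. The second claim follows.
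\end{proof}

The vector $\psi$ is a truncation of the familiar joint eigenvector of the backward shifts on Fock space, as in \cite{arveson}.

Now fix a rational $0<p<1$, and set $\beta=\sqrt{p(1-p)}\leq\frac12$. The output space of our channel is $\mathbb C\Omega\oplus H\oplus\mathbb C^2$, where $\Omega$ is a unit vector and the last summand has orthonormal basis $f_0,f_1$.

\begin{definition}\label{defn:channel}
For $m=0,1$ define $K_m:E\to(\mathbb C\Omega\oplus H)\otimes E$ and a channel $\Phi_m$ on $\mc B(E)$ by
\[ K_m\psi=\sqrt{1-p}\,\Omega\otimes\psi+(-1)^m\sqrt p\,V\psi,\qquad
\Phi_m(\rho)=\Tr_E(K_m\rho K_m^*)+p\Tr\big((1-V^*V)\rho\big)f_mf_m^*. \]
The \emph{shift channel} of $M$ is the channel $\Phi$ with input space $\mathbb C^2\otimes E$ which measures the first qubit and, on outcome $m$, applies $\Phi_m$.
\end{definition}

As $K_m^*K_m=1-p+pV^*V$, each $\Phi_m$ does preserve the trace. Every output of $\Phi$ is a convex combination of an output of $\Phi_0$ and an output of $\Phi_1$, so only these need be considered when bounding $\ov(\Phi)$ or $\eta(\Phi)$.

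\begin{lemma}\label{lem:circuit}
From a circuit $U$ implementing $M$, a circuit for $\Phi$ can be computed in time polynomial in $T$ and the size of $U$.
\end{lemma}
\begin{proof}
Embed the output space in $\mathbb C^2\otimes\mathbb C^2\otimes H$ by $\Omega\mapsto\delta_0\otimes\delta_0\otimes o$, $h\mapsto\delta_0\otimes\delta_1\otimes h$ and $f_m\mapsto\delta_1\otimes\delta_m\otimes o$. After measuring $m$, prepare a control qubit in the state $\sqrt{1-p}\,\delta_0+(-1)^m\sqrt p\,\delta_1$, and a new copy of $H$ in the state $o$. Apply $U$ if the control is $1$. Now measure only whether the following event holds: the control is $1$, and either the ancillas of $U$ are not all zero or the counter is zero.

If it holds, discard everything and output $f_m$. If not, then conditionally on the control being $1$, lower the counter and cyclically permute the copies of $H$, so that the first copy moves into the new register and $o$ moves to the end. The ancillas are zero for both values of the control, so we have applied $K_m$. Output $\delta_0$, the control and the new register.
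\end{proof}

\begin{proposition}\label{prop:outputs}
Let $\rho$ be a state on $E$. There are $z\in H$ and a positive $R\in\mc B(H)$ with $\Tr R\leq1$, not depending on $m$, such that
\begin{equation}\label{eq:block}
\Phi_m(\rho)=\begin{pmatrix}1-p&(-1)^m\beta z^*\\(-1)^m\beta z&pR\end{pmatrix}\oplus p(1-\Tr R)f_mf_m^*.
\end{equation}
Furthermore:
\begin{enumerate}
\item\label{outputs:sound} $|(t|z)|\leq\kappa(t)$ for all $t\in H$;
\item\label{outputs:complete} given a unit vector $u\in H$ and $0<\lambda<1$, let $\epsilon=\|Mu^{\otimes N}-u^{\otimes N}\|+\lambda^T$. Then for some pure $\rho$ we have $\|z-\lambda u\|\leq\epsilon$ and $\|\Phi_m(\rho)-x_m\|_1\leq5\epsilon$ for $m=0,1$, where
\[ x_m=\xi_m\xi_m^*+p(1-\lambda^2)f_mf_m^*,\qquad \xi_m=\sqrt{1-p}\,\Omega+(-1)^m\lambda\sqrt p\,u. \]
\end{enumerate}
\end{proposition}
\begin{proof}
Expanding $K_m\rho K_m^*$ gives \eqref{eq:block}, with $R=\Tr_E(V\rho V^*)$ and $(t|z)=\Tr((t^*\otimes1)V\rho)$. So (\ref{outputs:sound}) follows from Lemma~\ref{lem:shift}. For (\ref{outputs:complete}), take $\rho=\psi\psi^*$ with $\psi$ from the same lemma. Then $z=(1\otimes\psi^*)V\psi$, so $\|z-\lambda u\|\leq\epsilon$, and also $\|R-\lambda^2uu^*\|_1\leq2\epsilon$. Replacing $z,R$ by $\lambda u,\lambda^2uu^*$ in \eqref{eq:block} gives $x_m$, and the change in trace norm is at most $2\beta\epsilon+2p\epsilon+2p\epsilon\leq5\epsilon$.
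\end{proof}

Notice that
\begin{equation}\label{eq:ideal}
\Tr(x_0x_1)=|(\xi_0|\xi_1)|^2=(1-p-p\lambda^2)^2,
\end{equation}
so $x_0$ and $x_1$ have orthogonal supports when $p=1/(1+\lambda^2)$.

\section{The overlap problem}\label{sec:overlap}

\subsection{From unentangled proofs to channels}

We take $M$ to be an acceptance operator. If no product vector passes the test, then the off-diagonal entry in \eqref{eq:block} is small for every input.

\begin{proposition}\label{prop:hard}
Suppose that $2\sqrt b<1+\sqrt a$. Every problem in $\QMA(2)$ has a reduction $w\mapsto\Phi$ such that $\ov_\perp(\Phi)<a$ for yes instances, and $\ov(\Phi)>b$ for no instances. If $b<1/4$ then, for any polynomial $q$, we may also arrange that yes instances give $\ov_\perp(\Phi)\leq2^{-q(|w|)}$ and $\eta(\Phi)\geq1-2^{-q(|w|)}$.
\end{proposition}
\begin{proof}
We first choose rationals $p,\lambda\in(0,1)$ with
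\begin{equation}\label{eq:params}
(1-p)^2>b,\qquad(1-p-p\lambda^2)^2<a.
\end{equation}
If $b<1/4$, take $\lambda$ close to $1$ and $p=1/(1+\lambda^2)$. If $b\geq1/4$, take $p$ with $\sqrt b<1-p<\frac12(1+\sqrt a)$, so that $0<1-2p<\sqrt a$, and then take $\lambda$ close to $1$.

Let $M_0\in\mc B(H_1\otimes H_2)$ be given by Theorem~\ref{thm:hm}, with both errors at most $\epsilon^2$. It is implemented by running the verifier, writing the negation of its answer into a new ancilla, and running the verifier backwards. Set $H=H_1\otimes H_2$ and $N=2$. Let $M\in\mc B(H\otimes H)$ be $M_0$ acting on the factor $H_1$ of the first copy and the factor $H_2$ of the second. Let $\Phi$ be the shift channel of $M$, with $T$ chosen so that $\lambda^T\leq\epsilon$.

For a yes instance, take $u=u_1\otimes u_2$ with $u_1,u_2$ optimal. As $(1-M)^2\leq1-M$, we have $\|Mu^{\otimes2}-u^{\otimes2}\|\leq\epsilon$. Let $\rho$ be as in Proposition~\ref{prop:outputs}(\ref{outputs:complete}). The inputs $\delta_m\delta_m^*\otimes\rho$, for $m=0,1$, are orthogonal, and their outputs are within $10\epsilon$ of $x_m$. By \eqref{eq:ideal},
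\[ \ov_\perp(\Phi)\leq(1-p-p\lambda^2)^2+20\epsilon. \]

For a no instance, let $t,h\in H$ be unit vectors. The vector $t\otimes h$ induces a product state on the factors where $M_0$ acts, so
\[ \|M(t\otimes h)\|^2\leq(t\otimes h|M(t\otimes h))\leq\epsilon^2. \]
Taking adjoints, $\kappa(t)\leq\epsilon$, and hence always $\|z\|\leq\epsilon$ in \eqref{eq:block}. For two outputs of this form, with data $z,R$ and $z',R'$, the overlap is at least
\[ (1-p)^2-2\beta^2|(z|z')|+p^2\Tr(RR')\geq(1-p)^2-\epsilon^2. \]

By \eqref{eq:params} it suffices to take $\epsilon$ small. Theorem~\ref{thm:hm} and Lemma~\ref{lem:circuit} allow $\epsilon$ to be exponentially small. When $b<1/4$ the states $x_0,x_1$ have orthogonal supports, and the last claim follows.
\end{proof}

\subsection{Averages of swaps}

We now look for a verifier which needs only one proof. A single swap test is not enough, as an entangled state can give the swap a negative expectation. We use instead the positive part of an average of swaps.

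Let $K$ be the output space of an arbitrary channel $\Phi$. Number the factors of a tensor power of $K$ from $0$, let $F_j$ swap the factors $0$ and $j$, and set
\[ Y=\frac1N\sum_{j=1}^NF_j. \]
This is a self-adjoint contraction. We write $Y_+$ for its positive part.

\begin{lemma}\label{lem:moments}
For states $x,y$ on $K$ and $k\geq0$, we have $\big|\Tr\big((x\otimes y^{\otimes N})Y^k\big)-\Tr(xy^k)\big|\leq k^2/N$.
\end{lemma}
\begin{proof}
The operator $Y^k$ is the average of the unitaries $F_{j_1}\cdots F_{j_k}$. Averaging $F_j$ over the factor $j$, in the state $y$, gives $y$ acting on the factor $0$. So when the indices are distinct, the expectation of the product is $\Tr(xy^k)$. The other tuples form a proportion at most $k^2/2N$, and each changes the expectation by at most $2$.
\end{proof}

The next result is where the threshold comes from. The first half of its proof removes correlations by conditioning on measurements, a method used in \cite{brs,bh}.

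\begin{proposition}\label{prop:sound}
Let $N,n,r\geq1$ be integers. Let $\omega$ be an output state of $\Phi^{\otimes(1+N+n)}$ which is invariant under permutations of the last $N+n$ factors. Then
\[ \ov(\Phi)\leq\frac14\Big(1+\sqrt{\Tr(\omega Y_+)}\Big)^2+\frac1r+r^2\sqrt{\frac2n}. \]
\end{proposition}
\begin{proof}
Suppose that we perform a joint measurement on $k$ of the last $N+n$ factors; by symmetry it does not matter which. Let outcome $i$ have probability $p_i$ and leave the factor $0$ in the state $x_i$. Let $\phi_k$ be the supremum of $\sum_ip_i\|x_i\|_2^2$ over all such measurements. Then $0\leq\phi_0\leq\dots\leq\phi_n\leq1$, so $\phi_{k+1}-\phi_k\leq1/n$ for some $k<n$. Fix a measurement of the last $k$ factors with $\sum_ip_i\|x_i\|_2^2\geq\phi_k-1/n$.

Let $\omega_i$ be the state of the factors $0,\dots,N$ given outcome $i$. It is invariant under permutations of $1,\dots,N$; let $y_i$ be its marginal on any one of these. A measurement of some outputs is also a measurement of the corresponding inputs, so $\omega_i$ is an output of $\Phi^{\otimes(1+N)}$. Hence $x_i$ and $y_i$ are outputs of $\Phi$. Let $P_i$ be the spectral projection of $x_i$ for the interval $(1/r,1]$. It has rank at most $r$, and $0\leq x_i-P_ix_iP_i\leq1/r$. Thus
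\begin{equation}\label{eq:cut}
\ov(\Phi)\leq\Tr(x_iy_i)\leq\Tr(P_ix_iP_iy_i)+1/r.
\end{equation}

Let $G_{i,1},\dots,G_{i,r^2}$ be a self-adjoint, Hilbert--Schmidt orthonormal basis of $P_i\mc B(K)P_i$, padded with zeros. Then
\begin{equation}\label{eq:basis}
\sum_\alpha G_{i,\alpha}\otimes G_{i,\alpha}=(P_i\otimes1)F_1(P_i\otimes1),\qquad
\sum_\alpha\Tr(x_iG_{i,\alpha})\Tr(y_iG_{i,\alpha})=\Tr(P_ix_iP_iy_i).
\end{equation}
Fix $\alpha$ and write $G_i=G_{i,\alpha}$. After outcome $i$, measure the factor $1$ in an eigenbasis of $G_i$. Let the $l$th outcome have eigenvalue $g_{il}\in[-1,1]$ and conditional probability $q_{il}$, and let it leave the factor $0$ in the state $x_{il}$. In all we have measured $k+1$ factors, and $\sum_lq_{il}x_{il}=x_i$, so
\[ \sum_{i,l}p_iq_{il}\|x_{il}-x_i\|_2^2=\sum_{i,l}p_iq_{il}\|x_{il}\|_2^2-\sum_ip_i\|x_i\|_2^2\leq\frac2n. \]
With $G_i\otimes G_i$ acting on the factors $0$ and $1$,
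\[ \Tr\big(\omega_i(G_i\otimes G_i)\big)-\Tr(x_iG_i)\Tr(y_iG_i)=\sum_lq_{il}g_{il}\Tr\big(G_i(x_{il}-x_i)\big). \]
By Cauchy--Schwarz, the average over $i$ of the modulus of this is at most $\sqrt{2/n}$. Now sum over $\alpha$, and use \eqref{eq:cut}, \eqref{eq:basis} and the symmetry of $\omega_i$. With $P_i$ acting on the factor $0$, we obtain
\begin{equation}\label{eq:compressed}
\ov(\Phi)\leq\sum_ip_i\Tr(\omega_iP_iYP_i)+\frac1r+r^2\sqrt{\frac2n}.
\end{equation}

Finally, $P_i=\frac12(1+U_i)$ for a unitary $U_i$, and $Y\leq Y_+\leq1$. So
\[ \Tr(\omega_iP_iYP_i)\leq\big\|Y_+^{1/2}P_i\omega_i^{1/2}\big\|_2^2
\leq\frac14\Big(\big\|Y_+^{1/2}\omega_i^{1/2}\big\|_2+1\Big)^2=\frac14\Big(1+\sqrt{\Tr(\omega_iY_+)}\Big)^2. \]
The function $t\mapsto(1+\sqrt t)^2$ is concave, and $\sum_ip_i\Tr(\omega_iY_+)=\Tr(\omega Y_+)$. Substituting into \eqref{eq:compressed} completes the proof.
\end{proof}

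\subsection{The threshold}

\begin{theorem}\label{thm:overlap}
Let $0<a<b<1$.
\begin{enumerate}
\item\label{overlap:one} If $2\sqrt b<1+\sqrt a$ then $\IS(a,b)$ is $\QMA(2)$-complete.
\item\label{overlap:two} If $2\sqrt b>1+\sqrt a$ then $\IS(a,b)$ is $\QMA$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
Given unentangled proofs $\rho,\sigma$, the swap test on $\Phi(\rho)\otimes\Phi(\sigma)$ has the antisymmetric outcome with probability $\frac12-\frac12\Tr(\Phi(\rho)\Phi(\sigma))$. So $\IS(a,b)\in\QMA(2)$, and (\ref{overlap:one}) follows from Proposition~\ref{prop:hard}.

Hardness in (\ref{overlap:two}) is as in \cite{bs}. Take a $\QMA$ verifier with error $\epsilon$, and let $\Phi$ read a bit and a proof, and output $1$ if the bit is $1$ and the proof is accepted, and $0$ otherwise. Then $\ov(\Phi)\leq\epsilon$ for yes instances, and $\ov(\Phi)\geq(1-\epsilon)^2$ for no instances.

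For membership, choose $\epsilon>0$ with
\begin{equation}\label{eq:eps}
\tfrac14\big(1+\sqrt{a+3\epsilon}\big)^2+\epsilon<b.
\end{equation}
Choose a rational polynomial $g(t)=\sum_kc_kt^k$ with $t_+\leq g(t)\leq t_++\epsilon$ on $[-1,1]$, and set $C=\sum_k|c_k|$. Then choose $N,r,n$ with $\sum_k|c_k|k^2\leq\epsilon N$ and $1/r+r^2\sqrt{2/n}\leq\epsilon$. All of these depend only on $a$ and $b$.

The proof consists of $1+N+n$ input registers. The verifier permutes the last $N+n$ at random and applies $\Phi$ to every register, obtaining a state $\omega$. It picks $k$ with probability $|c_k|/C$, picks $j_1,\dots,j_k\in\{1,\dots,N\}$ independently and uniformly, and runs the Hadamard test for the unitary $\operatorname{sign}(c_k)F_{j_1}\cdots F_{j_k}$. This test returns $\pm1$, with mean the real part of the expectation of the unitary. The verifier accepts on $-1$, which happens with probability
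\[ \frac12-\frac{1}{2C}\Tr\big(\omega g(Y)\big). \]

For a yes instance, choose $\rho,\sigma$ whose outputs $x,y$ have $\Tr(xy)\leq a$, and use the proof $\rho\otimes\sigma^{\otimes(N+n)}$. By Lemma~\ref{lem:moments}, and as $g(y)\leq y+\epsilon$,
\[ \Tr(\omega g(Y))\leq\Tr(xg(y))+\epsilon\leq a+2\epsilon. \]
For a no instance and any proof, Proposition~\ref{prop:sound} and \eqref{eq:eps} give $\Tr(\omega g(Y))\geq\Tr(\omega Y_+)>a+3\epsilon$. The gap is a constant, so $\IS(a,b)\in\QMA$.
\end{proof}

The problem $\texttt{qIS}(2)_{c,s}$ of \cite{cm} is to distinguish $\ov_\perp(\Phi)\leq1-c$ from $\ov_\perp(\Phi)>1-s$.

\begin{corollary}\label{corr:cm}
If $0<a<b<1$ and $2\sqrt b<1+\sqrt a$, then $\textup{\texttt{qIS}}(2)_{1-a,1-b}$ is $\QMA(2)$-complete.
\end{corollary}
\begin{proof}
Hardness is Proposition~\ref{prop:hard}. Membership is due to \cite{cm}; we give a quick argument for these parameters. Fix $C>1/(b-a)$. By choosing at random between swap tests on the inputs and on the outputs, a verifier can accept with probability a decreasing affine function of $\Tr(\Phi(\rho)\Phi(\sigma))+C\Tr(\rho\sigma)$. For a yes instance this quantity can be made at most $a$. It is minimised at pure states, and if these have $\Tr(\rho\sigma)=t^2$, then $\sigma$ is within $2t$ in trace norm of a state orthogonal to $\rho$. So for a no instance it is at least $b-2t+Ct^2\geq b-1/C>a$.
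\end{proof}

\begin{remark}
It is not the size of the gap $b-a$ which decides the complexity. For example, $\IS(0.9,0.96)$ is in $\QMA$, while $\IS(a,1/4)$ is $\QMA(2)$-complete however small $a>0$ is. A reduction which moves the parameters across the curve exists if and only if $\QMA=\QMA(2)$; see \cite{bostanci} for an oracle separation of these classes.
\end{remark}

\begin{remark}
Larger independent sets are no easier. Given $k>2$, take the direct sum of $\Phi$ with a noiseless classical channel on $k-2$ symbols. Among $k$ inputs, each lying in one summand, two must use the same symbol or both use $\Phi$. By multilinearity, the least sum of pairwise overlaps of $k$ outputs is therefore $\ov(\Phi)$, and Proposition~\ref{prop:hard} applies to this sum.
\end{remark}

\section{The trace distance problem}\label{sec:trace}

The overlap only sees the Hilbert space norm of the vector $z$ in \eqref{eq:block}. After a suitable measurement, the trace distance sees an $\ell^1$ norm of $z$, and this can detect whether all the coordinates have equal modulus. Maximising such a norm over a subspace is the source of hardness in \cite{briet}, on which \cite{dfkr} builds. The obstruction caused by sparse vectors in related problems is discussed in \cite{bhattiprolu}. For us, sparse vectors will matter only through the block $pR$, and so will contribute at most $p$.

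\subsection{Symmetric tensors}

We shall amplify a gap by taking tensor powers, and need to know that entangled tensors do not interfere with this. We use the de Finetti theorem of \cite{ckmr}: if a state is supported on $\sym^n(\mathbb C^d)$, then its marginal on $L\leq n$ factors is within $4dL/n$, in trace norm, of a mixture of pure states of the form $(uu^*)^{\otimes L}$. The following consequence has no dependence on dimension. The localisation step in its proof is in the spirit of \cite{lnr}; see \cite{jwx} for recent sharp de Finetti theorems.

\begin{lemma}\label{lem:sym}
Given $L\geq1$ and $\epsilon>0$, there is $N$ with the following property. For any Hilbert space $X$, any $t\in X^{\otimes L}$ with $\|t\|\leq1$, and any unit vector $\zeta\in\sym^{NL}(X)$,
\[ \|(t^*\otimes1)\zeta\|\leq\nu(t)+\epsilon,\qquad\text{where}\quad\nu(t)=\max_{\|u\|\leq1}|(t|u^{\otimes L})|. \]
\end{lemma}
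\begin{proof}
Neither side changes if we project $t$ onto $\sym^L(X)$, so assume that $t$ is symmetric. Let $\sigma$ be the marginal of $tt^*$ on one factor. Let $r$ be an integer, and let $P$ be the spectral projection of $\sigma$ for $(1/r,1]$, which has rank at most $r$. Then $t=t_0+t_1+\dots+t_L$, where
\[ t_0=P^{\otimes L}t,\qquad t_i=\big(P^{\otimes(i-1)}\otimes(1-P)\otimes1^{\otimes(L-i)}\big)t\quad(1\leq i\leq L). \]

Fix $i\geq1$. The marginal of $t_it_i^*$ on the $i$th factor is at most $(1-P)\sigma(1-P)\leq1/r$. So the Schmidt decomposition between this factor and the rest is $t_i=\sum_l\mu_la_l\otimes b_l$ with each $\mu_l^2\leq1/r$. Among the $NL$ factors, choose disjoint sets $B_1,\dots,B_N$ of size $L-1$ which avoid the first factor. Let $A_k$ be $t_it_i^*$, placed with its $i$th factor in the first position and its other factors on $B_k$. As $\zeta$ is symmetric, $(\zeta|A_k\zeta)=\|(t_i^*\otimes1)\zeta\|^2$ for each $k$.

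For $k\neq k'$, contracting the two middle tensors in the product $A_kA_{k'}$ gives the operator $\sum_l\mu_l^2b_lb_l^*$, from the factors $B_k$ to the factors $B_{k'}$. Hence $\|A_kA_{k'}\|\leq1/r$. The average $A$ of the $A_k$ thus has $\|A\|^2=\|A^2\|\leq1/N+1/r$, and so
\begin{equation}\label{eq:light}
\|(t_i^*\otimes1)\zeta\|\leq(1/N+1/r)^{1/4}.
\end{equation}

We turn to $t_0$. For $I\subseteq\{1,\dots,NL\}$, obtain $\zeta_I$ from $\zeta$ by applying $P$ to the factors in $I$ and $1-P$ to the others. The operator $t_0t_0^*\otimes1$ commutes with these projections, so
\[ \|(t_0^*\otimes1)\zeta\|^2=\sum_{I\supseteq\{1,\dots,L\}}\|(t_0^*\otimes1)\zeta_I\|^2. \]
The norm of $\zeta_I$ depends only on $|I|$, and a proportion $|I|/NL$ of the sets of this size contain $1$. So the terms with $|I|<\sqrt N$ sum to at most $1/\sqrt N$. For the others, the marginal of $\zeta_I\zeta_I^*$ on $I$ is supported on $\sym^{|I|}(PX)$, and $(t_0|u^{\otimes L})=(t|u^{\otimes L})$ for $u\in PX$. By the de Finetti theorem, each such term is at most $(\nu(t)^2+4rL/\sqrt N)\|\zeta_I\|^2$. Therefore
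\[ \|(t_0^*\otimes1)\zeta\|^2\leq\nu(t)^2+(4rL+1)/\sqrt N. \]
Combine this with \eqref{eq:light}, and choose first $r$ and then $N$ large.
\end{proof}

\subsection{From constraints to subspaces}

We use the PCP theorem for $\NEXP$, see \cite{bfl,almss} and, for the running time of the verifier, \cite{bghsv}. It states that each language in $\NEXP$ has a polynomial-time randomised verifier which non-adaptively reads a bounded number of bits of an exponentially long proof. For a word in the language some proof is always accepted, and for any other word every proof is rejected with probability at least $1/2$. We convert this into ``two out of four'' constraints, whose description by a subspace comes from \cite{abdfs}.

\begin{definition}
A \emph{constraint system} consists of sets $J=\{0,1\}^k$ and $\mc V=\{0,1\}^{k'}$, and a Boolean circuit computing maps $\var:D\to\mc V$ and $\chi:D\to\{\pm1\}$, where $D=J\times\{1,2,3,4\}$. An assignment $\theta:\mc V\to\{\pm1\}$ \emph{satisfies} $j\in J$ when
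\[ \sum_{i=1}^4\chi(j,i)\,\theta(\var(j,i))=0. \]
\end{definition}

\begin{lemma}\label{lem:pcp}
For each language in $\NEXP$ there are $\gamma>0$ and a polynomial-time map from words to constraint systems, as follows. For a yes instance, some assignment satisfies every $j\in J$. For a no instance, every assignment fails on a proportion at least $\gamma$ of $J$.
\end{lemma}
\begin{proof}
For each random string, write the verifier's test as a bounded number of clauses with three literals, using new auxiliary variables. A clause $x\vee y\vee z$ holds if and only if there are values of new variables $y_1,\dots,y_4$ such that each of the triples
\[ (\neg x,y_1,y_2),\qquad(y_2,y,y_3),\qquad(y_3,y_4,\neg z) \]
contains exactly one true literal. Introduce one more variable $\theta_0$, common to all triples. Give the variables values $\pm1$, let negation change the sign, and call a literal true when it equals $\theta_0$. Then exactly one of $l_1,l_2,l_3$ is true if and only if $\theta_0+l_1+l_2+l_3=0$. By repetition, each random string may be given the same number $2^C$ of constraints, with $C$ constant. Whenever the verifier rejects, one of these fails, so we may take $\gamma=2^{-C-1}$.
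\end{proof}

Given a constraint system, let $e=|D|^{-1/2}\chi$, a unit vector in $\ell^2(D)$. For $v\in\mc V$ let $P_v$ be the projection onto the functions supported on $\var^{-1}(v)$. Let $Q$ be the projection onto
\[ X=\Big\{h\in\ell^2(D):\sum_{i=1}^4h(j,i)=0\text{ for all }j\in J\Big\}. \]
Notice that $Q$ is a fixed projection acting on the last two qubits.

\begin{lemma}\label{lem:subspace}
For a yes instance, there is $\theta:\mc V\to\{\pm1\}$ such that the unit vector $\sum_v\theta(v)P_ve$ lies in $X$. There is $\tau<1$, depending only on $\gamma$, such that for a no instance
\[ \sum_v|(P_ve|u)|\leq\tau\|u\|\qquad(u\in X). \]
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $\mathbb T$ be the unit circle. For $y\in\mathbb T^4$, let $\pi(y)$ be the probability, over a uniform $\alpha\in\mathbb T$, that the signs of the four numbers $\re(\alpha y_i)$ do not sum to zero. This is a continuous function of $y$. If $\sum_iy_i=0$ then also $y_1y_2y_3y_4\sum_i\overline{y_i}=0$, so the monic polynomial with roots $y_i$ is even. The $y_i$ then form two antipodal pairs, and $\pi(y)=0$. By compactness there is $c_0>0$ with $|\sum_iy_i|^2\geq c_0$ whenever $\pi(y)\geq\gamma/2$. Hence
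\begin{equation}\label{eq:rounding}
\Big|\sum_iy_i\Big|^2\geq c_0\big(\pi(y)-\gamma/2\big)\qquad(y\in\mathbb T^4).
\end{equation}

Given $u\in X$, choose $\theta:\mc V\to\mathbb T$ so that the unit vector $h=\sum_v\theta(v)P_ve$ has $(h|u)=\sum_v|(P_ve|u)|$. Define $y^{(j)}\in\mathbb T^4$ by $y^{(j)}_i=\chi(j,i)\theta(\var(j,i))$. For almost every $\alpha$, the signs of $\re(\alpha\theta(v))$ form an assignment. So for a no instance, the average of $\pi(y^{(j)})$ over $j$ is at least $\gamma$. By \eqref{eq:rounding},
\[ \|(1-Q)h\|^2=\frac1{16|J|}\sum_j\Big|\sum_iy^{(j)}_i\Big|^2\geq\frac{c_0\gamma}{32}. \]
As $(h|u)=(Qh|u)$, we may take $\tau=(1-c_0\gamma/32)^{1/2}$.
\end{proof}

\subsection{From subspaces to measurements}

Fix $\epsilon>0$. Choose $L$ with $\tau^L\leq\epsilon$, and then $N$ from Lemma~\ref{lem:sym}; neither depends on the instance. Set $H=\ell^2(D)^{\otimes L}$, and let $M$ be the projection of $H^{\otimes N}$ onto $\sym^{NL}(X)$. This is the product of $Q^{\otimes NL}$ with the average of a bounded number of permutations of registers. The latter is implemented by preparing a uniform superposition of the permutations in an ancilla, applying the permutation named there, and undoing the preparation. So $M$ is implemented by a circuit of polynomial size. Let $\Phi$ be its shift channel.

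Write $\hat e=e^{\otimes L}$, and $P_{\mathbf v}=P_{v_1}\otimes\dots\otimes P_{v_L}$ for $\mathbf v\in\mc V^L$. We measure the output of $\Phi$ as follows. There are outcomes $f_0$ and $f_1$, given by the projections onto these vectors. There are also outcomes $(\mathbf v,\pm)$, which on a vector $\alpha\Omega+h\in\mathbb C\Omega\oplus H$ have probability
\[ \tfrac12\|P_{\mathbf v}(\alpha\hat e\pm h)\|^2. \]
These sum to $|\alpha|^2+\|h\|^2$. To perform the measurement in the encoding of Lemma~\ref{lem:circuit}, measure the first qubit, and if it is $1$, read off $f_m$ from the second. Otherwise, prepare $\hat e$ from $o$ conditionally on the second qubit being $0$, apply a Hadamard gate to that qubit, measure in the standard basis, and apply $\var$ to each of the $L$ resulting elements of $D$.

Let $\Psi$ and $\Psi_m$ be $\Phi$ and $\Phi_m$ followed by this measurement. By \eqref{eq:block}, the distribution $\Psi_m(\rho)$ gives $f_m$ probability $p(1-\Tr R)$, and gives $(\mathbf v,\pm)$ probability
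\begin{equation}\label{eq:distribution}
\frac{1-p}2\|P_{\mathbf v}\hat e\|^2+\frac p2\Tr(P_{\mathbf v}R)\pm(-1)^m\beta\re(P_{\mathbf v}\hat e|z).
\end{equation}

\begin{proposition}\label{prop:measure}
For a yes instance and any $0<\lambda<1$,
\[ \eta(\Psi)\geq1-\big(\sqrt{1-p}-\lambda\sqrt p\big)^2-5\lambda^T. \]
For a no instance, every input has $\sum_{\mathbf v}|\re(P_{\mathbf v}\hat e|z)|\leq2\epsilon$, and $\eta(\Psi)\leq p+2\epsilon$.
\end{proposition}
\begin{proof}
For a yes instance, let $\theta$ be as in Lemma~\ref{lem:subspace}, and put $\theta(\mathbf v)=\theta(v_1)\cdots\theta(v_L)$. The vector $u=\sum_{\mathbf v}\theta(\mathbf v)P_{\mathbf v}\hat e$ is the $L$th tensor power of a unit vector in $X$, so $Mu^{\otimes N}=u^{\otimes N}$. By Proposition~\ref{prop:outputs}(\ref{outputs:complete}), $\Phi$ has outputs within $5\lambda^T$ of $x_0$ and $x_1$. On $x_m$, the outcome $(\mathbf v,\pm)$ has probability
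\[ \tfrac12\|P_{\mathbf v}\hat e\|^2\big(\sqrt{1-p}\pm(-1)^m\theta(\mathbf v)\lambda\sqrt p\big)^2. \]
Decode $(\mathbf v,\pm)$ as the $m$ with $(-1)^m=\pm\theta(\mathbf v)$, and decode $f_m$ as $m$. On either $x_m$, the probability of error is $\frac12(\sqrt{1-p}-\lambda\sqrt p)^2$. This gives the first claim.

For a no instance, take any input. Choose signs $\theta_{\mathbf v}$ so that the unit vector $t=\sum_{\mathbf v}\theta_{\mathbf v}P_{\mathbf v}\hat e$ has $\re(t|z)=\sum_{\mathbf v}|\re(P_{\mathbf v}\hat e|z)|$. For $u\in X$ with $\|u\|\leq1$, Lemma~\ref{lem:subspace} gives
\[ |(t|u^{\otimes L})|\leq\Big(\sum_v|(P_ve|u)|\Big)^L\leq\tau^L\leq\epsilon. \]
Lemma~\ref{lem:sym}, applied to $Q^{\otimes L}t\in X^{\otimes L}$, now shows that $\kappa(t)\leq2\epsilon$. So $\re(t|z)\leq2\epsilon$ by Proposition~\ref{prop:outputs}(\ref{outputs:sound}).

By \eqref{eq:distribution}, we can write $\Psi_m(\rho)=(1-p)\mu+p\mu'+\Delta$. Here $\mu$ is a probability distribution independent of $m$ and $\rho$, while $\mu'$ is some probability distribution, and $\|\Delta\|_1=2\beta\re(t|z)\leq2\epsilon$. Two outputs of this form are within total variation distance $p+2\epsilon$.
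\end{proof}

\begin{theorem}\label{thm:trace}
Let $0<s<c<1$, and suppose that $s>1/2$ or that $c<2\sqrt{s(1-s)}$. Then $\BIT(c,s)$ is $\NEXP$-complete, even when restricted to measurements. If $s>1/2$ then, for any polynomial $q$, the reduction can be chosen to send each yes instance $w$ to a measurement $\Psi$ with $\eta(\Psi)\geq1-2^{-q(|w|)}$.
\end{theorem}
\begin{proof}
The maximum defining $\eta$ is attained at pure states. In exponential time we can guess two such states, to polynomially many bits in each coordinate, and estimate the trace distance between their outputs. So the problem is in $\NEXP$.

For hardness we use Proposition~\ref{prop:measure}. If $s>1/2$, choose a rational $\lambda<1$ with $p=1/(1+\lambda^2)<s$. Then $\sqrt{1-p}=\lambda\sqrt p$, so yes instances have $\eta(\Psi)\geq1-5\lambda^T$, and $T$ may be taken polynomially large. Otherwise, choose a rational $p<s$ with $2\sqrt{p(1-p)}>c$. As $\lambda\to1$ we have $1-(\sqrt{1-p}-\lambda\sqrt p)^2\to2\sqrt{p(1-p)}$, so suitable constants $\lambda$ and $T$ give $\eta(\Psi)>c$ for yes instances. In both cases, choose $\epsilon$ with $p+2\epsilon<s$.
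\end{proof}

In terms of coding, no polynomial-time algorithm can tell a circuit which sends a bit with exponentially small error from one whose best success probability is at most $3/4+\epsilon$, for fixed $0<\epsilon<1/4$. This is unconditional, as $\mathsf P\neq\NEXP$.

\begin{corollary}\label{corr:distinguish}
Let $0<s<c<1$. Given two measurements $\Psi_0,\Psi_1$, it is $\NEXP$-complete to decide whether $\max_\rho\frac12\|\Psi_0(\rho)-\Psi_1(\rho)\|_1$ is at least $c$ or at most $s$.
\end{corollary}
\begin{proof}
Membership is as before. Use the measurements above with $p=1/2$, but identify the outcomes $f_0$ and $f_1$. By \eqref{eq:distribution},
\[ \tfrac12\|\Psi_0(\rho)-\Psi_1(\rho)\|_1=\sum_{\mathbf v}|\re(P_{\mathbf v}\hat e|z)|. \]
For a no instance this is at most $2\epsilon$. For a yes instance, take $u$ as in the first part of the proof of Proposition~\ref{prop:measure}. For a suitable $\rho$, the sum is then at least $\re(u|z)\geq\lambda-\lambda^T$, which can be made close to $1$.
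\end{proof}

\begin{remark}
If the input may be entangled with an ancilla held by the receiver, then distinguishing two circuits is only $\mathsf{PSPACE}$-complete, \cite{rw,jjuw}. That forbidding such entanglement can raise the complexity to $\NEXP$ was shown by Grewal and Kretschmer, \cite{gk}, for three-message interactive proofs, and Corollary~\ref{corr:distinguish} is a further instance of this. Exponentially long PCPs are also encoded in quantum states in \cite{jw}. The additional requirement in Theorem~\ref{thm:trace} is that the sender chooses both inputs freely, so all other ways of signalling must be controlled.
\end{remark}

\begin{remark}
Both arguments also apply to channels given by matrices, the setting of \cite{dfkr}. Starting from the PCP theorem for $\NP$, \cite{almss}, and taking $T$ constant, all the spaces in this section have polynomial dimension, and all the matrices have entries in a fixed number field. So for $c,s$ as in Theorem~\ref{thm:trace}, the matrix version of $\BIT(c,s)$ is $\NP$-hard. On the other hand, the verifier in Theorem~\ref{thm:overlap}(\ref{overlap:two}) uses a bounded number of registers, so its best acceptance probability is an eigenvalue of a matrix of polynomial size. The matrix version of $\IS(a,b)$ is hence in $\mathsf P$ when $2\sqrt b>1+\sqrt a$.
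\end{remark}

\end{document}
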